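# Secant varieties to Veronese surfaces: catalecticant ideals, Pfaffians and syzygies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the minors of a catalecticant matrix of ternary forms generate the ideal of a secant variety to the Veronese surface. In degree $d\ge5$ this happens exactly when they define the variety as a set, and we list these cases. For the projective plane this strengthens a set-theoretic theorem of Buczyńska and Buczyński to an equality of ideals. It also replaces their bound $d\ge 2r$ by the optimal one, which for even $d$ reads $3d\ge 2r+6$, with one sporadic extra case. Moreover, for $3d>2r$ the $r$-th secant variety is arithmetically Cohen–Macaulay, and its resolution is linear for $3d-2r-1$ steps.

**Keywords:** secant variety, catalecticant minors, Veronese surface, syzygies, Hilbert scheme of points.

## 1. Introduction

All varieties are complex. Buczyńska and Buczyński [BB, Thm 1.1] proved that the $(r+1)\times(r+1)$ minors of the $i$-th catalecticant matrix cut out $\sigma_r(v_d(\mathbb P^n))$ as a set, provided that $r\le i\le d-r$ and either $n\le3$ or $r\le10$. One may ask whether the minors generate the ideal, and how far the degree can be lowered. We answer both questions for $n=2$ and every $r$. We make no claim for $n\ge3$.

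### 1.1. Catalecticant minors of ternary forms

**Theorem 1.1.** *Let $\dim V=3$, $d\ge5$ and $1\le i\le d/2$. Let $r\ge1$ be such that $\sigma_r=\sigma_r(v_d(\mathbb PV))$ is a proper subvariety of $\mathbb P(S^dV)$. Put*
$$\rho=\begin{cases}3i-3&\text{if } d=2i,\\ 2i&\text{if } d=2i+1,\\ i&\text{if } d\ge 2i+2.\end{cases}$$
*The following are equivalent:*

1. *the $(r+1)\times(r+1)$ minors of the $i$-th catalecticant matrix generate the homogeneous prime ideal of $\sigma_r$;*
2. *these minors define $\sigma_r$ as a set;*
3. *$r\le\rho$, or $(d,i,r)=(6,3,9)$.*

The proof is completed in Sections 7 and 8.

Here $v_d$ is the Veronese embedding, and $\sigma_r$ is the closure of the union of the spans of $r$ points of its image. Write $S_k=S^kV^*$ and $N_k=\dim S_k$, with $N_k=0$ for $k<0$. The $i$-th catalecticant matrix is the multiplication table $S_i\times S_{d-i}\to S_d$. Its entries are linear forms in $R=\operatorname{Sym}(S_d)$. We denote the ideal of $\sigma_r$ by $\mathfrak a\subset R$.

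**Corollary 1.2.** *If $\dim V=3$ and $1\le r\le i\le d-r$, then the $(r+1)\times(r+1)$ minors of the $i$-th catalecticant matrix generate $\mathfrak a$.*

Indeed, $d\le4$ forces $r\le2$, and these cases are theorems of Pucci [Pu] and Raicu [Ra].

The theorem of [BB] has been refined in several ways. Casnati, Jelisiejew and Notari [CJN] replaced $r\le10$ by $r\le13$. Buczyński and Keneshlou [BK] described the scheme defined by the minors away from the locus of smaller rank, for $d\ge2r$.

The closest result is due to Agostini and Park [AP]. For any smooth surface and fixed $r$, they show that the minors generate the ideal when both factors of the polarisation are sufficiently ample. Their proof uses Serre vanishing and gives no bound on the degree. The effective results of Choi and Park [CP] and of Lacini [La] concern $r\le3$. For the catalecticant loci of ternary forms as sets, see [IK].

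### 1.2. Syzygies and singularities

**Theorem 1.3.** *Let $\dim V=3$, $r\ge1$ and $2r<3d$.*

1. *The affine cone over $\sigma_r$ has rational singularities. In particular, $R/\mathfrak a$ is normal and Cohen–Macaulay.*
2. *For $1\le p<3d-2r$, the space $\operatorname{Tor}^R_p(R/\mathfrak a,\mathbb C)$ is concentrated in degree $r+p$.*
3. *If $r\le N_{d-3}$, the conclusion of (2) fails for $p=3d-2r$.*

We prove this in Section 5. For $r=1$ it is the known theorem that the Veronese surface of degree $d\ge3$ has linear syzygies for exactly $3d-3$ steps, see [OP]. For fixed $r,p$ and sufficiently large $d$, parts (1) and (2) were proved by Choi, Lacini, Park and Sheridan [CLPS].

### 1.3. Pfaffians versus minors

Let $\mathcal V$ be a torsion-free sheaf of rank two on $\mathbb PV$ with $\det\mathcal V=\mathcal O(d)$ and $h^0(\mathcal V)=2r+2$. The map $\Lambda^2H^0(\mathcal V)\to S_d$ is a skew-symmetric matrix of linear forms. It has rank at most two on the Veronese surface, so its Pfaffian $\operatorname{Pf}(\mathcal V)$ lies in $\mathfrak a_{r+1}$. Such equations are studied in [LO].

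**Theorem 1.4.** *Let $\dim V=3$, $d\ge5$, $2r+3\le3d$ and $(d,r)\ne(5,6)$. Then $\mathfrak a$ is generated by the Pfaffians of the extensions*
$$0\to\mathcal O\to\mathcal V\to I_{\mathbf y}(d)\to0,\tag{1.1}$$
*where $\mathbf y$ runs through general sets of $N_d-2r-1$ points.*

We prove this in Section 6.

### Overview

We follow the strategy of Green [Gr] for $r=1$, which is to dualise the Koszul cohomology and then test it on many general points. Sections 2 and 3 establish the necessary vanishing on Hilbert schemes. Section 4 modifies the Hilbert scheme so that duality applies also when $r>d+1$. Sections 5 and 6 treat syzygies and Pfaffians. In Section 7 we expand the Pfaffians around split sheaves and find that they are combinations of minors. Section 8 shows that the bounds are sharp.

## 2. Tautological bundles

Put $X=\mathbb PV$. We view elements of $R_k$ as symmetric sections of $\mathcal O(d,\dots,d)$ on $X^k$. Such a section lies in $\mathfrak a$ if and only if it vanishes on all tuples with at most $r$ distinct entries.

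Let $X^{(r)}$ be the symmetric product, $X^{[r]}$ the Hilbert scheme, and $\mathcal I$ the universal ideal on $X^{[r]}\times X$. Let $E_b$ be the bundle on $X^{[r]}$ with fibres $H^0(\mathcal O_Z(b))$. For $b\ge-2$ put
$$M_b=R\operatorname{pr}_{1*}\mathcal I(b)=[S_b\otimes\mathcal O\to E_b],\qquad D_b=(\det M_b)^{-1}=\det E_b .$$
Operations on complexes are derived. Thus $\Lambda^kM_b$ has the term $\Lambda^{k-t}S_b\otimes S^tE_b$ in degree $t$. The canonical bundle of $X^{[r]}$ is $D_{d-3}\otimes D_d^{-1}$.

For $y\in X$ let $\mathcal T_y$ be the derived restriction of $\mathcal I(d)$ to $X^{[r]}\times\{y\}$. For $\mathbf y\in X^k$ put $\mathcal T_{\mathbf y}=\bigotimes_l\mathcal T_{y_l}$. Let $\mathcal I_k$ be the tensor product of the $k$ pullbacks of $\mathcal I(d)$ to $X^{[r]}\times X^k$. By the Künneth formula, $\Lambda^kM_d$ is the alternating part of the direct image of $\mathcal I_k$. Restriction to a fibre gives a map
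$$\operatorname{ev}_{\mathbf y}\colon\Lambda^kM_d\to\mathcal T_{\mathbf y}.$$

The letter $U$ denotes the complement of a line in $X$. Over $U^{[r]}$ we identify all $E_b$ with one bundle $E$. Both $U^{[r]}$ and $U^{(r)}$ are Gorenstein with trivial canonical bundle. We use three known results.

* **(H)** Haiman [Ha]. The bundle $E^{\otimes k}$ has no higher cohomology on $U^{[r]}$, and $\mathbb C[U^{(r)}]\otimes\mathbb C[U]^{\otimes k}\to H^0(U^{[r]},E^{\otimes k})$ is onto.
* **(B)** Briançon [Br]. Plane schemes of length $l$ supported at a given point form a family of dimension $l-1$.
* **(EP)** Ellia and Peskine [EP]; see also [BaBr]. If $Z\subset X$ has length less than $3d$ and $H^1(I_Z(d))\neq0$, then $Z$ has a subscheme of length $d+2$ on a line, or one of length $2d+2$ on a conic.

By (H), the sections of $\det E$ on $U^{[r]}$ are the alternating polynomials $\Lambda^r\mathbb C[U]$. Also by (H), the ring $A_r=H^0(U^{[r]},\operatorname{Sym}E)$ is the subalgebra of $\mathbb C[U^r][w_1,\dots,w_r]$ generated by $\mathbb C[U^{(r)}]$ and the elements
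$$\phi(f)=w_1f(z_1)+\dots+w_rf(z_r),\qquad f\in\mathbb C[U].$$
We grade it by degree in $w$. Let $F^lA_r$ consist of the elements that vanish whenever fewer than $l$ of the $w$'s are nonzero. Put $G_l=F^lA_l$. Its graded pieces $G_{l,k}$ are zero for $k<l$. Related filtrations appear in [Sc] and [CLPS].

**Lemma 2.1.**

1. *$G_l$ is spanned by the products $\det\big(\phi(f_\alpha g_\beta)\big)_{\alpha,\beta\le l}\cdot\phi(h_1)\cdots\phi(h_t)$.*
2. *Setting $w_{l+1}=\dots=w_r=0$ gives an isomorphism $F^lA_r/F^{l+1}A_r\simeq G_l\otimes\mathbb C[U^{(r-l)}]$.*

*Proof.* On the total space of $E^*$ over $U^{[l]}$, the determinant $\delta$ of the bilinear form $(f,g)\mapsto\phi(fg)$ is a section of $(\det E)^{-2}$. Over reduced schemes its divisor is $w_1\cdots w_l=0$. This divisor has no other component, because a general non-reduced scheme is Gorenstein. Hence $G_l=\delta\cdot H^0((\det E)^2\otimes\operatorname{Sym}E)$. Now (1) follows from (H), since symmetric functions can be absorbed into the alternating factors.

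The map in (2) is injective by symmetry. The elements in (1) lift to $F^lA_r$ by the same formula, so the image contains $G_l\otimes1$. The image is a $\mathbb C[U^{(r)}]$-module. Subtracting power sums shows that $\mathbb C[U^{(r)}]$ and $\mathbb C[U^{(l)}]$ generate $\mathbb C[U^{(l)}\times U^{(r-l)}]$. So the map is onto. ∎

**Proposition 2.2.**

1. *$R\Gamma(X^{[r]},\Lambda^kM_d)=0$ for $1\le k\le r$.*
2. *$H^r(X^{[r]},\Lambda^{r+1}M_d)\simeq\mathfrak a_{r+1}$. For a tuple $\mathbf x$ of $r+1$ distinct points, the kernel of $H^r(\operatorname{ev}_{\mathbf x})$ is $\{f: f(\mathbf x)=0\}$.*

*Proof.* Push the structure sheaf of the $k$-fold fibre power of the universal subscheme to $X^{(r)}\times X^{(k)}$ and take $\mathfrak S_k$-invariants. By (H) the result is a sheaf $\mathcal A_{r,k}$, whose sections on $U^{(r)}\times U^{(k)}$ are the degree $k$ part of $A_r$. Let $\mathcal J_l\subset\mathcal O_{X^{(k)}}$ be the ideal of the cycles with fewer than $l$ distinct points. We claim that
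$$R\operatorname{pr}_{2*}\mathcal A_{r,k}=\mathcal O_{X^{(k)}}/\mathcal J_{r+1}.\tag{2.1}$$

The filtrations and isomorphisms of Lemma 2.1 glue as $U$ varies. The $l$-th quotient of $\mathcal A_{r,k}$ is the direct image, under addition of cycles, of $\mathcal G_{l,k}\boxtimes\mathcal O_{X^{(r-l)}}$. Here $\mathcal G_{l,k}$ is the sheaf on $X^{(l)}\times X^{(k)}$ given by $G_{l,k}$. It lives on pairs of cycles with equal supports, so its support is finite over $X^{(k)}$.

Since $R\Gamma(\mathcal O_{X^{(r-l)}})=\mathbb C$, the derived direct image of the $l$-th quotient is a sheaf, with sections $G_{l,k}$ over $U^{(k)}$. By Lemma 2.1(1), the natural map from $\mathcal J_l/\mathcal J_{l+1}$ to this sheaf is an isomorphism. This proves (2.1).

Now resolve each factor of $\mathcal I_k$ by the two-term complex $\mathcal O\to\mathcal O/\mathcal I$, twisted by $\mathcal O(d)$. By (2.1), the alternating part of the direct image of $\mathcal I_k$ on $X^{(k)}$ is computed over $U^{(k)}$ by the Koszul complex with terms
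$$\Lambda^{k-t}\mathbb C[U]\otimes\big(S^t\mathbb C[U]/\mathcal J_{r+1}\big),\qquad 0\le t\le k.$$
For $t\le r$ the ideal $\mathcal J_{r+1}$ is zero. So the complex is exact for $1\le k\le r$. For $k=r+1$ its only cohomology is $\mathcal J_{r+1}$, in degree $r$. Taking global sections, and applying base change at $\mathbf x$, gives both statements. ∎

**Lemma 2.3.** *$H^q(U^{[r]},S^kE^*)=0$ for $q>k$.*

*Proof.* If a bundle $\mathcal F$ on $U^{[l]}$ has no higher cohomology, Grothendieck duality gives
$$\operatorname{Ext}^q_{\mathbb C[U^{(l)}]}\big(H^0(\mathcal F),\mathbb C[U^{(l)}]\big)=H^q(U^{[l]},\mathcal F^*).$$
By (B) the right side vanishes for $q>l$. This applies to $G_{l,k}=H^0((\det E)^2\otimes S^{k-l}E)$.

By duality for the finite map $U^{(l)}\times U^{(r-l)}\to U^{(r)}$, the group $\operatorname{Ext}^q(-,\mathbb C[U^{(r)}])$ of the $l$-th quotient in Lemma 2.1(2) also vanishes for $q>l$. Only $l\le k$ occur in degree $k$. Now apply the displayed formula to $S^kE$ on $U^{[r]}$. ∎

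## 3. Exchanging two Hilbert schemes

For $r=1$ the next statement is Voisin's description of Koszul cohomology [Vo]. It is also related to the strange duality between two Hilbert schemes [MO, §3].

**Proposition 3.1.** *The following complexes on $X^{(e)}$ are isomorphic:*

* *the alternating part of the direct image of $D_{d-3}\otimes\mathcal I_e$ from $X^{[r]}\times X^e$;*
* *the direct image of $D_d\otimes\Lambda^rM_{d-3}$ from $X^{[e]}$.*

*In particular,*
$$H^t(X^{[r]},D_{d-3}\otimes\Lambda^eM_d)\simeq H^t(X^{[e]},D_d\otimes\Lambda^rM_{d-3}).\tag{3.1}$$

*Proof.* Let $\mathcal K$ be the alternating part of the direct image of $D_{d-3}\otimes\mathcal I_e$ on $X^{(r)}\times X^{(e)}$. Over $U^{(r)}\times U^{(e)}$ it is
$$R\Gamma(U^{[r]},\det E\otimes\Lambda^eM),\qquad M=\ker(\mathbb C[U]\otimes\mathcal O\to E).$$
The sheaf $M$ is the union of the bundles $M'=\ker(W'\otimes\mathcal O\to E)$, for large finite-dimensional $W'\subset\mathbb C[U]$. The bundle $\det E\otimes\Lambda^eM'$ is an exterior power of $M'^*$. It therefore has a left resolution whose $k$-th term is a sum of copies of $S^kE^*$. By Lemma 2.3 it has no higher cohomology, so $\mathcal K$ is a sheaf.

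Membership in $\Lambda^eM$ can be tested over reduced schemes. So the local sections of $\mathcal K$ are the sections $f(\mathbf x,\mathbf y)$ of $\mathcal O(d-3)^{\boxtimes r}\boxtimes\mathcal O(d)^{\boxtimes e}$ that alternate in $\mathbf x$, alternate in $\mathbf y$, and vanish whenever some $x_k$ equals some $y_l$.

This description is symmetric in $(r,d-3)$ and $(e,d)$. Hence $\mathcal K$ arises in the same way from $X^r\times X^{[e]}$. Push both descriptions to $X^{(e)}$. ∎

**Proposition 3.2.** *Put $c=N_{d-3}-e$. The groups (3.1) vanish for $t<\min(r,r-c)$. If $c<0$, then $\Lambda^rM_{d-3}$ on $X^{[e]}$ is a torsion-free sheaf placed in degree $r$.*

*Proof.* By (B), the schemes of length $e$ supported on a given curve form a family of dimension at most $e$. Counting pairs of a scheme and a curve containing it, we get for $h\ge1$
$$\operatorname{codim}\{Z\in X^{[e]}:h^0(I_Z(d-3))\ge h\}\ge h-c.\tag{3.2}$$

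Let $\mathcal H^t$ be the lowest nonzero cohomology sheaf of $\Lambda^rM_{d-3}$. Let $\xi$ be one of its associated points, and let $h$ be the value of $h^0(I_Z(d-3))$ at $\xi$. Over $\mathcal O_\xi$ the complex is equivalent to a free complex in degrees at least $r-h$. Its local cohomology therefore starts in degree at least $r-h+\operatorname{codim}\xi$. It is nonzero in degree $t$, so
$$t\ge r-h+\operatorname{codim}\xi .$$
If $h\ge1$, then $t\ge r-c$ by (3.2). If $h=0$, then $t\ge r+\operatorname{codim}\xi$. Since $t\le r$, both claims follow. ∎

## 4. Flipping the collinear schemes

For $r\ge d+2$ the complex $M_d$ is not a vector bundle, because $d+2$ of the points may be collinear. We remove these schemes by crossing Bridgeland walls, as in [ABCH] and [LZ]. We compare cohomology by Teleman's weight argument [Te].

**Proposition 4.1.** *Suppose $2r<3d$. There is a smooth projective variety $H$, isomorphic to $X^{[r]}$ in codimension one, and an $H$-flat sheaf $\mathcal I$ on $H\times X$ extending the universal ideal, with the properties below. Define $M_b$, $D_b$ and $\mathcal T_{\mathbf y}$ from $\mathcal I$ as before, and let $\mathbf y$ be any tuple of distinct points with no three collinear.*

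1. *$M_d$ is a subbundle of $S_d\otimes\mathcal O_H$ of corank $r$.*
2. *For $q\le r$, the groups $H^q$ of $\Lambda^kM_d$, of $\mathcal T_{\mathbf y}$, and of their twists by $D_{d-3}$ are the same on $H$ as on $X^{[r]}$. The identifications commute with $\operatorname{ev}_{\mathbf y}$.*
3. *Each sheaf in the family fails to be invertible at no more than $r$ points of $\mathbf y$.*

*Proof.* If $r\le d+1$, take $H=X^{[r]}$. Assume $r\ge d+2$, so that $d\ge5$.

*Stability.* Tilt $\operatorname{Coh}X$ at slope $-2$. For an object $F$ of the tilted heart and $a>0$ put
$$\delta(F)=c_1(F(2))\ge0,\qquad\nu_a(F)=\frac{\operatorname{ch}_2(F(2))-a\operatorname{rk}F}{\delta(F)}.$$
We use the following facts from [ABCH, §§5–8] and [MS, §6].

* These slopes define Bridgeland stability conditions.
* Semistable objects satisfy the Bogomolov inequality $\delta^2\ge2\operatorname{rk}\cdot\operatorname{ch}_2(F(2))$.
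* The semistable objects of a fixed class form an algebraic stack with a projective coarse moduli space.
* For a class with $\delta>0$ and nonnegative rank, and for $a\gg0$, these objects are the twisted Gieseker semistable sheaves.

The class of $I_Z$ has $\delta=2$ and slope $(2-r-a)/2<-1/2$. A strictly semistable object of this class has two stable factors, both with $\delta=1$. By minimality of $\delta$ they are stable for all $a$. A factor of negative rank would have slope greater than $-1/2$, by the Bogomolov inequality. So the factors have ranks one and zero, and they are
$$A=I_{Z'}(-1),\qquad B=\mathcal O_\ell(-s),$$
where $\ell$ is a line and $Z'$ has length $r-s$. The corresponding wall is $a=2s-r-1$.

Let $H$ be the moduli space for $a=2d+2-r$. It is reached from $X^{[r]}$ by crossing the walls $s=r,r-1,\dots,d+2$.

*One wall.* Let $\mathfrak H$ be the stack of objects that are semistable on the wall, with trivialised determinant. Stable objects then have no automorphisms.

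All groups $\operatorname{Ext}^2$ among $A$ and $B$ vanish by Serre duality. For $\operatorname{Ext}^2(B,A)$ one uses $B(-3)\subset B$ and $\operatorname{Hom}(A,B)=0$. So $\mathfrak H$ is smooth, and Riemann–Roch gives
$$\dim\operatorname{Ext}^1(B,A)=s+1,\qquad\dim\operatorname{Ext}^1(A,B)=s-2 .$$

The moduli spaces on the two sides of the wall are the complements of the closed substacks $\Sigma_A$ and $\Sigma_B$ of objects containing some $A$, respectively some $B$. Over the space of pairs $(Z',\ell)$ we have
$$\Sigma_A=[\operatorname{Ext}^1(B,A)/\mathbb G_m],\qquad\Sigma_B=[\operatorname{Ext}^1(A,B)/\mathbb G_m],$$
where $\mathbb G_m$ acts with weight one on $B$ and trivially on $A$. The normal bundle of each is the other $\operatorname{Ext}^1$ group. Both codimensions are at least two.

Consequently $H$ is smooth, projective and isomorphic to $X^{[r]}$ in codimension one. Each of its points is an ideal sheaf or an extension
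$$0\to\mathcal O_\ell(-s)\to I\to I_{Z'}(-1)\to0,\qquad s\ge d+2.\tag{4.1}$$
This gives (3).

*Proof of (1).* Every $I\in H$ has $H^2(I(d))=0$. By stability, $\operatorname{Hom}(I,\mathcal O_\ell(-d-2))=0$ for every line $\ell$. For an ideal sheaf, (EP) now gives $H^1(I(d))=0$.

In case (4.1), multiplication by the equation of $\ell$ gives
$$0\to I_{Z'}(d-2)\to I(d)\to I(d)|_\ell\to0.$$
The first term has no $H^1$, because $r-s\le d-1$. The last term has no $H^1$, by Serre duality on $\ell$. So $M_d$ is a vector bundle.

The trivialisation of $\det\mathcal I$ defines a map $\mathcal I\to\mathcal O$ where $\mathcal I$ is invertible. It extends across the remaining locus, which has codimension at least two. On each fibre its kernel is the torsion subsheaf, and $H^0(\mathcal O_\ell(d-s))=0$. Thus $M_d\to S_d\otimes\mathcal O$ is injective on fibres.

*Proof of (2).* Let $\mathcal F$ be one of the listed complexes, formed on $\mathfrak H$. It suffices to show that its local cohomology along $\Sigma_A$ and $\Sigma_B$ vanishes in degrees at most $r+1$. For a stratum $\Sigma$ with normal bundle $\mathcal N$, this local cohomology has an exhaustive filtration with quotients
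$$R\Gamma(\Sigma,\mathcal F|_\Sigma\otimes\det\mathcal N\otimes S^u\mathcal N)[-\operatorname{rk}\mathcal N],\qquad u\ge0 .$$
The extension filters $\mathcal F|_\Sigma$ by complexes of pure weight, pulled back from the space of pairs. Their weights are as follows.

* The complex $R\Gamma(B(d))$ sits in degree one. So the pieces of $\Lambda^kM_d$ have weights $w\ge0$, and a piece of weight $w$ sits in degrees at least $w$.
* The pieces of $\mathcal T_{\mathbf y}$ have weights $0$, $1$ or $2$, as $\ell$ contains at most two points of $\mathbf y$.
* The line bundle $D_{d-3}$ has weight $h^1(B(d-3))=s-d+2$.

On $\Sigma_A$ the functions have nonnegative weights and $\mathcal N$ has weight one. So there are no invariants.

On $\Sigma_B$ the functions have nonpositive weights, and $\mathcal N$ has weight $-1$ and rank $s+1$. So only pieces of weight at least $s+1$ contribute. There are none for $\mathcal T_{\mathbf y}$ or its twist. For $\Lambda^kM_d$ or its twist they need $w\ge d-1$. They contribute only in degrees at least $(s+1)+(d-1)\ge2d+2>r+1$. ∎

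## 5. The resolution of the secant variety

*Proof of Theorem 1.3.* Let $\widetilde Y\subset H\times S^dV$ be the subbundle annihilated by $M_d$. Its projection $\pi$ to $S^dV$ is proper, and the image is the cone over $\sigma_r$. By the Kempf–Weyman theorem [We, Thm 5.1.2], $R\pi_*\mathcal O_{\widetilde Y}$ is represented by a minimal complex of free graded $R$-modules with terms
$$F_p=\bigoplus_qH^q(H,\Lambda^{p+q}M_d)\otimes R(-p-q).$$

Suppose $q>r$. Put $t=2r-q<r$ and $e=N_d-r-p-q$. We may assume $e\ge0$. Serre duality and Proposition 4.1 give
$$H^q(H,\Lambda^{p+q}M_d)^*\simeq H^t(X^{[r]},D_{d-3}\otimes\Lambda^eM_d).\tag{5.1}$$
Since $N_d-N_{d-3}=3d$, the number $c$ of Proposition 3.2 equals $3r+p-t-3d$. The inequality $t<r-c$ is thus equivalent to $p<3d-2r$. For such $p$, only the summands with $q\le r$ occur in $F_p$.

The summands with $q\le r$ and $1\le p+q\le r$ vanish by Propositions 2.2 and 4.1. Also $R\Gamma(\mathcal O_H)=\mathbb C$, since $H$ is rational. Therefore $F_p=0$ for $p<0$, and $F_0=R$.

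It follows that $R\pi_*\mathcal O_{\widetilde Y}=R/\mathfrak a$ and that $F_\bullet$ is its minimal resolution. A variety has rational singularities if its structure sheaf splits off the derived direct image of the structure sheaf of a smooth variety [Ko]. This proves (1).

The ideal $\mathfrak a$ has no nonzero elements of degree at most $r$. By minimality, the generators of $F_p$ have degrees at least $r+p$ for $p\ge1$. This proves (2).

For (3), take $p=3d-2r$ and $q=2r$, so that $e=N_{d-3}-r$. Let $\Delta(\mathbf x,\mathbf y)$ be the determinant of the evaluation of $S_{d-3}$ at $r+e$ points, and let $g$ be a nonzero cubic. Then $\Delta(\mathbf x,\mathbf y)\prod_lg(y_l)$ is a nonzero global section of the sheaf $\mathcal K$ from the proof of Proposition 3.1. By (5.1), $F_p$ has a generator of degree $p+2r$. ∎

## 6. Pfaffian equations

In this section $d$ and $r$ are as in Theorem 1.4, and $e=N_d-2r-1$. Then $e\ge N_{d-3}+2$ and $e>r$. Duality provides one family of equations spanning $\mathfrak a_{r+1}$. We identify it with the family of Pfaffians by a uniqueness argument.

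**Lemma 6.1.** *Let $\Lambda$ be a finite-dimensional base point free space of sections of a line bundle on a variety $P$ with $\dim P\ge2$. Suppose $\Lambda$ defines a generically finite map. For $n<\dim\Lambda$, the tuples imposing dependent conditions on $\Lambda$ have codimension at least two in $P^n$.*

*Proof.* A divisor of such tuples would dominate $P^{n-1}$ under one of the projections. The sections vanishing at $n-1$ general points would then vanish on a divisor of $P$. But these points lie in the base locus of a general pencil in $\Lambda$, which has codimension two. ∎

For $J\subset\{1,\dots,e\}$ with $|J|=r$, let $u_J(x)$ be the determinant of
$$S_d\to\mathcal O(d)|_x\oplus\bigoplus_{k\notin J}\mathcal O(d)|_{y_k}\oplus\bigoplus_{k\in J}\mathcal O(d)/\mathfrak m_{y_k}^2 .$$
It has degree $d$ in $y_k$ for $k\notin J$, and degree $3d-3$ in $y_k$ for $k\in J$. When the form $u_J$ is nonzero, it spans the forms that vanish on $\mathbf y$ and are singular at the points $y_J=(y_k)_{k\in J}$.

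**Lemma 6.2.** *The form $u_J$ is nonzero outside a subset of codimension at least two in $X^e$.*

*Proof.* A linear dependence among double points already holds on a subscheme whose components have length at most two. Since $2r+2<3d$, we may apply (EP) to at most $r+1$ double points.

If $r$ double points are dependent, then four of the points are collinear or $d+1$ lie on a conic. Our assumptions make both loci of codimension at least two.

If $y_J$ is general, (EP) shows that the forms singular at $y_J$ have no other base points. It also shows that they separate tangent vectors at a general point. Now apply Lemma 6.1 to this system on $X\setminus y_J$. ∎

Let $\Omega\subset X^e$ be the set of tuples of distinct points such that all $u_J$ are nonzero and no $e-1$ of the points lie on a curve of degree $d-3$. By Lemma 6.2 and (3.2), its complement has codimension at least two. For $\mathbf y\in\Omega$ we have $H^1(I_{\mathbf y}(d))=0$. The spaces
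$$\mathcal C_{\mathbf y}=H^1(I_{\mathbf y}(d-3))=\operatorname{Ext}^1(I_{\mathbf y}(d),\mathcal O)^*$$
form a vector bundle $\mathcal C$ on $\Omega$. For $\eta\in\mathcal C_{\mathbf y}^*$, let $\eta_k$ be its restriction to $\mathcal O(d-3)|_{y_k}$. The linear forms $\eta\mapsto\eta_k$ are nonzero for every $\mathbf y\in\Omega$. For general $\mathbf y$ they are pairwise independent, since $e-2\ge N_{d-3}$.

Consider sections $g$ of $\mathfrak a_{r+1}\otimes D_d\otimes S^r\mathcal C$ on $\Omega/\mathfrak S_e$. Such a section assigns to $(\mathbf y,\eta)$ an equation $g_{\mathbf y,\eta}$ of $\sigma_r$. Call $g$ *admissible* if each $g_{\mathbf y,\eta}$ vanishes at all $(r+1)$-tuples of points of $\mathbf y$.

**Lemma 6.3.** *The admissible sections form a space of dimension at most one.*

*Proof.* A symmetric function that vanishes on a diagonal vanishes there to order two. So for $|J|=r$ we have
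$$g_{\mathbf y,\eta}(y_J,x)=c_J(\mathbf y,\eta)\,u_J(x).$$
Comparing degrees, $c_J$ is a section on $\Omega$ of $S^r\mathcal C$, twisted by $\mathcal O(3-d)$ in each $y_k$ with $k\in J$.

Fix $k\in J$, general points $y_l$ for $l\ne k$, and $\eta$ with $\eta_k=0$. Such an $\eta$ comes from the other $e-1$ points, so we can move $y_k$ and keep $\eta$ fixed. Then $c_J$ becomes a section of $\mathcal O(3-d)$ outside a finite subset of $X$, and hence vanishes.

Therefore $c_J=\kappa\prod_{k\in J}\eta_k$ for a regular function $\kappa$ on $\Omega$, which must be constant. It remains to show that $\kappa=0$ implies $g=0$. By symmetry, $\kappa=0$ gives $c_J=0$ for all $J$.

Fix a general $\mathbf y$. We show by induction on $s$ that $g_{\mathbf y,\eta}(y_J,\cdot)=0$ whenever $|J|=r-s$. The case $s=0$ is done, so let $s\ge1$.

Let $\Lambda$ be the space of forms that vanish on $\mathbf y$ and are singular at $y_J$. It has dimension $2s+1$. By induction, $g_{\mathbf y,\eta}(y_J,\cdot)$ lies in $S^{s+1}\Lambda$. It vanishes on the diagonals, so it is an equation of the $s$-th secant variety of the image $X_\Lambda\subset\mathbb P^{2s}$ of $X$.

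For $k\notin J$, the system $\Lambda$ generates the maximal ideal at $y_k$. So the exceptional curve over $y_k$ maps onto a line in $X_\Lambda$. Being irreducible and nondegenerate, $X_\Lambda$ must be a surface. By Palatini's lemma, successive secant varieties grow in dimension by at least two until they fill the space. Thus the $s$-th one is $\mathbb P^{2s}$, and the equation is zero. The case $s=r$ gives $g=0$. ∎

*Proof of Theorem 1.4.* By Theorem 1.3 it suffices to span $\mathfrak a_{r+1}$. Serre duality on $H$, with Propositions 2.2, 3.1 and 4.1, gives
$$\mathfrak a_{r+1}^*\simeq H^r(H,D_{d-3}\otimes\Lambda^eM_d)\simeq H^r(X^{[e]},D_d\otimes\Lambda^rM_{d-3}).$$
Over $\Omega$ we have $\Lambda^rM_{d-3}=S^r\mathcal C[-r]$. By Proposition 3.2 the last group embeds in the sections of $D_d\otimes S^r\mathcal C$ on $\Omega/\mathfrak S_e$. This embedding is a section $f$ of $\mathfrak a_{r+1}\otimes D_d\otimes S^r\mathcal C$. Its values over any dense open set span $\mathfrak a_{r+1}$.

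*The section $f$ is admissible.* We may take $\mathbf y$ general. By base change in Proposition 3.1, and by Proposition 4.1(2), evaluation at $(\mathbf y,\eta)$ factors through $H^r(H,D_{d-3}\otimes\mathcal T_{\mathbf y})$. Dually, $f_{\mathbf y,\eta}\in H^r(H,\Lambda^{r+1}M_d)$ comes from $H^r(H,\det M_d\otimes\mathcal T_{\mathbf y}^\vee)$. For $|J|=r+1$ the composition
$$\det M_d\otimes\mathcal T_{\mathbf y}^\vee\to\Lambda^{r+1}M_d\to\mathcal T_{y_J}$$
is adjoint to the alternating map $\det M_d\to\mathcal T_{\mathbf y}\otimes\mathcal T_{y_J}$. That map factors through the summand
$$\bigotimes_{k\notin J}\mathcal T_{y_k}\otimes\bigotimes_{k\in J}\Lambda^2\mathcal T_{y_k}.$$
The complex $\Lambda^2\mathcal T_y$ is supported on the sheaves that are not invertible at $y$. So the summand is zero by Proposition 4.1(3). Proposition 2.2(2) now gives $f_{\mathbf y,\eta}(y_J)=0$.

*The Pfaffians form a nonzero admissible section.* For the extension (1.1) with class $\eta$, the line $\det H^0(\mathcal V)^*$ is the fibre of $D_d$. Consider the row of the skew matrix indexed by the section $\mathcal O\to\mathcal V$. Its entries lie in $H^0(I_{\mathbf y}(d))$, so the Pfaffian vanishes on the span of $v_d(\mathbf y)$. Scaling $\eta$ scales the entries outside this row and column, so the Pfaffian has degree $r$ in $\eta$. Thus it is admissible.

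For general $(\mathbf y,\eta)$ the sheaf $\mathcal V$ is locally free, with fibre $(\mathfrak m_{y_k}/\mathfrak m_{y_k}^2)(d)$ at $y_k$. If $|J|=r$, the sections vanishing at $y_J$ are spanned by the given section and a lift of $u_J$. Hence $H^0(\mathcal V)\to\mathcal V|_{y_J\cup\{x\}}$ is bijective whenever $u_J(x)\ne0$. So the Pfaffian is nonzero.

By Lemma 6.3, $f$ is a multiple of the Pfaffian section. ∎

## 7. From Pfaffians to catalecticant minors

Put $m=r+1$ and $j=d-i$.

**Proposition 7.1.** *Suppose $d\ge5$, $i=\lfloor d/2\rfloor$ and $r\le\rho$. Then the $m\times m$ minors of the $i$-th catalecticant matrix generate $\mathfrak a$.*

*Proof.* Theorem 1.4 applies. So it suffices to show that a functional $T\in\mathfrak a_m^*$ vanishing on the minors also vanishes on the Pfaffians of (1.1).

Let $\mathfrak M$ be the stack of torsion-free sheaves $\mathcal V$ of rank two, with an isomorphism $\det\mathcal V\simeq\mathcal O(d)$, such that
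$$h^0(\mathcal V)=2m,\qquad H^1(\mathcal V)=H^2(\mathcal V)=\operatorname{Ext}^2(\mathcal V,\mathcal V)=0 .$$
It is smooth. The formula $\theta(\mathcal V)=T(\operatorname{Pf}\mathcal V)$ defines a section of the line bundle $\det H^0(\mathcal V)^*$ on $\mathfrak M$.

*Step 1: a family on which $\theta$ vanishes.* Put $\mathcal V_0=\mathcal O(j)\oplus\mathcal O(i)$ and $n=N_i+N_j-2m$. Let $P\to X$ be the bundle of rank one quotients of $\mathcal V_0$. The line bundle $\mathcal O_P(1)$ is very ample. Let $Q$ be the smooth irreducible variety of subschemes $\xi\subset P$ of length $n$ that

* have at least $n-1$ points in their support,
* embed into $X$ under the projection, and
* impose independent conditions on $H^0(\mathcal O_P(1))$.

It is an open subset of the Quot scheme of $\mathcal V_0$. Each $\xi$ gives a sequence
$$0\to\mathcal V_\xi\to\mathcal V_0\to\mathcal Q\to0,\qquad\mathcal Q=\mathcal O_\xi(1).$$
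Since $\operatorname{Hom}(\mathcal V_0,\mathcal V_0(-3))=0$, we have $\mathcal V_\xi\in\mathfrak M$. Its skew matrix is a restriction of
$$\begin{pmatrix}0&C\\-C^{\mathsf T}&0\end{pmatrix},$$
where $C$ is the catalecticant matrix. So $\operatorname{Pf}(\mathcal V_\xi)$ is a combination of $m\times m$ minors of $C$, and $\theta$ vanishes on $Q$.

In Steps 2–4 we show that $\theta$ vanishes on the whole component of $\mathfrak M$ containing this family. Suppose it does not.

*Step 2: the leading term.* Write $\mathcal V=\mathcal V_\xi$. The differential of $Q\to\mathfrak M$ is $\operatorname{Hom}(\mathcal V,\mathcal Q)\to\operatorname{Ext}^1(\mathcal V,\mathcal V)$. The groups $\operatorname{Ext}^{1}(\mathcal V_0,\mathcal V_0)$ and $\operatorname{Ext}^{2}(\mathcal V_0,\mathcal V_0)$ vanish. So the cokernel of the differential is the kernel of $\operatorname{Ext}^2(\mathcal Q,\mathcal V_0)\to\operatorname{Ext}^2(\mathcal Q,\mathcal Q)$. By Serre duality and the relative Euler sequence, its dual is
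$$\frac{\operatorname{Hom}(\mathcal V_0,\mathcal Q\otimes K_X)}{\operatorname{Hom}(\mathcal Q,\mathcal Q\otimes K_X)}=H^0(\xi,\mathcal L),\qquad\mathcal L=T_{P/X}\otimes K_X=\mathcal O_P(2)\otimes\mathcal O_X(-d-3).$$
Thus $Q\to\mathfrak M$ has constant rank, and its conormal bundle is the tautological bundle $\mathcal L^{[n]}$.

Let $u\ge1$ be the least multiplicity of $\theta$ at a point in the image of $Q$. Apply the constant rank theorem in a smooth chart of $\mathfrak M$. The leading term of $\theta$ is then a nonzero section on $Q$ of
$$\det H^0(\mathcal V_0)^*\otimes\det\mathcal O_P(1)^{[n]}\otimes S^u\mathcal L^{[n]}.$$
It is invariant under the group $G$ of automorphisms of $\mathcal V_0$ with determinant one.

On ordered tuples $(p_1,\dots,p_n)$ write it as $\sum_{|\mu|=u}f_\mu w^\mu$, where $w_k$ marks the summand $\mathcal L|_{p_k}$. In the variable $p_k$, the coefficient $f_\mu$ is a section of $\mathcal O_P(1)\otimes\mathcal L^{\mu_k}$. By Lemma 6.1 it is defined outside codimension two, so it extends to $P^n$.

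Choose $\mu$ with $f_\mu\ne0$ such that $\mu_1$ is the largest exponent occurring in any nonzero term. Then $1\le\mu_1\le u$.

*Step 3: for $k\ge2$, the section $f_\mu$ vanishes to order at least $1+2\mu_k$ along $p_1=p_k$.* Blow up this diagonal. A general point of the exceptional divisor maps to $Q$. Near it, the divisor has an equation $t$ which is the difference of the values of a local coordinate at $p_1$ and $p_k$.

A local generator of $\det\mathcal O_P(1)^{[n]}$ corresponds to $t$. A local frame of $\mathcal L^{[n]}$ consists of
$$a=w_1+w_k,\qquad b=t(w_1-w_k)$$
and the remaining $w_l$. So the coefficient of $\prod_{l\ne1,k}w_l^{\mu_l}$ in the leading term is $t\,g(a,b)$, where $g$ is a form of degree $\mu_1+\mu_k$ with regular coefficients.

By the maximality of $\mu_1$, the form $g$ is divisible by $(w_1w_k)^{\mu_k}$ where $t\ne0$. The polynomial $b^2-t^2a^2=-4t^2w_1w_k$ is monic in $b$. Hence $g$ is divisible by its $\mu_k$-th power, with regular quotient. This proves the claim.

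*Step 4: counting conditions.* Let $x_k\in X$ be the image of $p_k$. Let $\alpha_k,\beta_k$ be the fibre coordinates belonging to $\mathcal O(j)$ and $\mathcal O(i)$. Expand $f_\mu$ in the monomials
$$\prod_k\alpha_k^{\nu_k}\beta_k^{1+2\mu_k-\nu_k}.$$
Invariance under the diagonal torus of $G$ gives $\sum_k(2\nu_k-1-2\mu_k)=N_j-N_i$, that is,
$$\textstyle\sum_k\nu_k=N_j-m+u.$$

The subgroup $\operatorname{Hom}(\mathcal O(i),\mathcal O(j))\subset G$ moves a general $p_1$ into the divisor $\beta_1=0$. So some monomial with $\nu_1=1+2\mu_1$ has a nonzero coefficient. As a function of $x_1$, this coefficient is a form of degree
$$(1+2\mu_1)j-\mu_1(d+3)=j-\gamma\mu_1,\qquad\text{where }\gamma=3-(j-i)\in\{2,3\}.$$
By Step 3, restricted to $\beta_1=0$, it has multiplicity at least $\nu_k$ at $x_k$ for each $k\ge2$.

A general point of multiplicity $\nu$ imposes at least $\min(\nu,\dim\Lambda)$ conditions on any space of forms $\Lambda$. To see this, restrict $\Lambda$ injectively to an irreducible curve and use the Wronskian. Taking $x_2,\dots,x_n$ general, we obtain
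$$N_j-m-1-\mu_1\ \le\ \sum_{k\ge2}\nu_k\ \le\ N_{j-\gamma\mu_1}-1\ \le\ N_{j-\gamma}-\mu_1 .$$
Thus $r\ge N_j-N_{j-\gamma}-2$. The right side is $3i-2$ if $j=i$, and $2i+1$ if $j=i+1$. This contradicts $r\le\rho$.

*Step 5: reaching the extensions.* Take general sets $Z_1$ and $Z_2$ of $N_j-m$ and $N_i-m$ points. The sheaf $\mathcal V=I_{Z_1}(j)\oplus I_{Z_2}(i)$ belongs to the family $Q$.

A general section of $\mathcal V$ consists of two curves meeting transversally in a set $\Gamma$ disjoint from $Z_1\cup Z_2$. It presents $\mathcal V$ as an extension (1.1) with $\mathbf y=Z_1\cup Z_2\cup\Gamma$. This set has $n+ij=N_d-2r-1$ points. We have $H^1(I_{\mathbf y}(d))=0$. Since $m\le3i$, we also have $H^0(I_{\mathbf y}(d-3))=H^0(\mathcal V(-3))=0$.

The extensions (1.1) over all reduced $\mathbf y$ with these two vanishings form an irreducible family. A neighbourhood of $\mathcal V$ in it maps to the component of $\mathfrak M$ on which $\theta=0$. So $T$ vanishes on the Pfaffians of the whole family. ∎

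The other catalecticant matrices are handled by the $\mathfrak{sl}_2$ argument behind McKay's propagation theorem, see [Ik].

**Lemma 7.2.** *The span of the $m\times m$ minors of the $i$-th catalecticant matrix is the same for all $i$ with $r\le i\le d-r$.*

*Proof.* Regard $\operatorname{Alt}_k=\Lambda^mS_k$ and $\Sigma=S^mS_1$ as spaces of polynomials in $m$ vectors $x_1,\dots,x_m$. The minors span $\operatorname{Alt}_i\cdot\operatorname{Alt}_{d-i}$. So it suffices to prove $\operatorname{Alt}_{k+1}=\Sigma\cdot\operatorname{Alt}_k$ for $k\ge r$.

Add a vector $x_0$. By $\mathfrak{sl}_2$ theory, the polarisation $x_l\cdot\partial_{x_0}$ maps bidegree $(a,k)$ in $(x_0,x_l)$ onto bidegree $(a-1,k+1)$ whenever $1\le a\le k+1$. Start from $a=m$ and apply these operators for $l=1,\dots,m$. Up to a scalar, the composition is the multiplication map $\Sigma\otimes S_k^{\otimes m}\to S_{k+1}^{\otimes m}$, which is therefore onto. Now take alternating parts. ∎

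*Proof of Theorem 1.1, (3)⇒(1).* For $r\le\rho$, combine Proposition 7.1 and Lemma 7.2.

If $(d,i,r)=(6,3,9)$, then $\sigma_9$ is a hypersurface by the Alexander–Hirschowitz theorem [BO, Thm 2.4]. It has no equation of degree at most $9$. So the catalecticant determinant, which has degree $10$, generates its ideal. ∎

## 8. Sharpness of the bounds

The implication (1)⇒(2) is clear. For the remaining one we use forms apolar to complete intersections. Those of type $(3,i,i)$ play the same extremal role in Blekherman's work on sums of squares [Bl].

*Proof of Theorem 1.1, (2)⇒(3).* Suppose $r>\rho$ and $(d,i,r)\ne(6,3,9)$. If $r\ge N_i$, there are no minors and (2) fails. So assume $\kappa=N_i-r\ge1$.

First let $d=2i$ and $\kappa\le4$. The matrix is symmetric, so its rank locus has codimension at most $\binom{\kappa+1}2$. The codimension of $\sigma_r$ is at least
$$N_{2i}-3r=3\kappa+\tfrac12(i+1)(i-4).$$
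This is larger when $i\ge4$, and also when $i=3$ and $\kappa\in\{2,3\}$. These are all the cases that occur, so (2) fails.

In the other cases choose a regular sequence $(q,g_1,g_2)$ of degrees
$$(3,i,i),\qquad(2,i+1,i+1),\qquad(1,\lfloor d/2\rfloor+1,\lceil d/2\rceil+1),$$
for $d=2i$, $d=2i+1$ and $d\ge2i+2$ respectively. It generates the annihilator of a form $\varphi_0\in S^dV$, whose $i$-th catalecticant has rank $\rho+1$.

Put $c=\deg q$, $j=d-i$ and $k=r-\rho-1$. In each case
$$\deg g_1,\deg g_2\le j,\qquad k\le N_{i-c},\qquad k\le N_{j-c}-3 .$$
Let $\Pi$ be a set of $k$ general points, and let $\varphi$ be the sum of $\varphi_0$ and their $d$-th powers.

The set $\Pi$ imposes independent conditions on $qS_{i-c}$ and on $qS_{j-c}$. Hence
$$\operatorname{Ann}(\varphi)_j=\operatorname{Ann}(\varphi_0)_j\cap H^0(I_\Pi(j)),$$
and this space has codimension $r$ in $S_j$. In particular, the minors vanish at $\varphi$.

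The base scheme of this space is $\Pi$. Off the curve $q=0$ this follows from the general position theorem, as $k\le N_{j-c}-3$. On the curve there are no base points, because multiples of $g_1$ and $g_2$ can be corrected by multiples of $q$ so that they vanish on $\Pi$.

Suppose $[\varphi]\in\sigma_r$. Then $\varphi$ is a limit of forms $\varphi_t$ in the spans of sets $Z_t$ of $r$ points. The rank of the catalecticant is $r$ near the limit, so $\operatorname{Ann}(\varphi)_j$ is the limit of the spaces $H^0(I_{Z_t}(j))$. Its base scheme therefore contains the flat limit of the $Z_t$, which has length $r>k$. This contradiction shows that (2) fails. ∎

**Remark 8.1.** Let $d\ge5$ and $i=\lfloor d/2\rfloor$. For $\rho<r\le(3d-2)/2$ the catalecticant minors no longer suffice, but by Theorem 1.3 the ideal is still generated in degree $r+1$. If $2r=3d-1$ and $r\le N_{d-3}$, the proof of Theorem 1.3(3) gives a minimal generator of degree $2r+1$.
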